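\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\s}{{\mathbb S}}
\DeclareMathOperator{\Sign}{Sign}

\begin{document}
\title[Torus fibrations on symplectic Calabi-Yau $4$-manifolds]{Torus fibrations on symplectic Calabi-Yau $4$-manifolds with finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57R55; Secondary 57S17, 57R17}
\keywords{Four-manifolds, finite group actions, symplectic Calabi-Yau, torus bundles, ruled surfaces, branched coverings.}

\begin{abstract}
We give a short proof of a theorem of W. Chen: a symplectic Calabi-Yau $4$-manifold with $b_1>0$ is a $T^2$-bundle over $T^2$ with homologically essential fibers if it carries a finite symplectic action whose resolved quotient is irrational ruled, or a symplectic involution whose resolved quotient is rational. In the second case, which is the hard one, we lift the involution to an explicit double cover on which it has no isolated fixed points. The quotient there is an $\s^2$-bundle over $T^2$, so no analysis of rational $4$-manifolds or of orbifold curves is needed.
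\end{abstract}

\maketitle

\section{Introduction and the main results}

This paper concerns the diffeomorphism type of a symplectic $4$-manifold $M$ which is {\it Calabi-Yau}, meaning that its canonical bundle $K_M$ is trivial, and which has a finite symmetry. (Manifolds are closed and connected unless stated otherwise, and actions are effective.) To a symplectic action of a finite group $G$ on $M$, Chen \cite{C1} attaches a symplectic $4$-manifold $M_G$. It is obtained from $M/G$ by smoothing the symplectic form along the $2$-dimensional singular strata and taking the minimal resolution of the singular points that remain. Our purpose is to give a simple proof of the main theorem of \cite{C2}.

\begin{theorem}[Chen]\label{main}
Let a finite group $G$ act symplectically on a symplectic Calabi-Yau $4$-manifold $M$ with $b_1(M)>0$. Assume either that $M_G$ is irrational ruled, or that $G=\Z_2$ and $M_G$ is rational. Then $M$ is the total space of a smooth $T^2$-bundle over $T^2$ whose fiber is nonzero in $H_2(M;\R)$.
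\end{theorem}

We deduce it from a statement in which $M_G$ does not appear. For a diffeomorphism $g$ of finite order, write $M^g$ for its fixed-point set and $M/g$ for the quotient by $\langle g\rangle$. Thus $b_1(M/g)>0$ exactly when $g$ fixes a nonzero class in $H^1(M;\R)$.

\begin{theorem}\label{prime}
Let $g$ be a symplectomorphism of prime order $p$ of a symplectic Calabi-Yau $4$-manifold $M$ with $b_1(M)>0$.
\begin{itemize}
\item[(1)] If $b_1(M/g)>0$ and $M^g\neq\emptyset$, then $M$ is a $T^2$-bundle over $T^2$ with symplectic fibers.
\item[(2)] If $b_1(M/g)=0$, $p=2$ and $M^g$ contains a surface, then $M$ is a $T^2$-bundle over $T^2$ with homologically essential fibers. Moreover, $M$ is diffeomorphic to a hyperelliptic surface.
\end{itemize}
\end{theorem}

The two parts together give the corollary drawn in \cite{C2}.

\vspace{2mm}

\noindent{\bf Corollary:} {\it If a symplectic involution of a symplectic Calabi-Yau $4$-manifold $M$ with $b_1>0$ fixes a surface pointwise, then $M$ is a $T^2$-bundle over $T^2$ with homologically essential fibers.}

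\vspace{2mm}

For context, Bauer \cite{Bauer} and Li \cite{Li,Li1} showed that a symplectic Calabi-Yau $4$-manifold with $b_1>0$ has the rational homology of a $T^2$-bundle over $T^2$. It is conjectured to be diffeomorphic to one, and Theorem \ref{main} confirms this in the presence of a suitable symmetry.

The proof in \cite{C2}, the only earlier one known to us, first determines the fixed-point set separately for $b_1=2,3,4$. Most of the work then goes into the rational case, where $M/G$ has eight isolated singular points. Chen classifies the homology classes of eight disjoint symplectic $(-2)$-spheres in $\C\P^2\#9\overline{\C\P^2}$, and discards unwanted cases by theorems of Ruberman \cite{Ru} and Ruberman-Starkston \cite{RuS}. He then builds a singular ruling of the quotient orbifold by Gromov compactness for orbifolds, and identifies $M$ through the smooth classification of elliptic surfaces.

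We avoid all of these steps by removing the isolated fixed points before taking the quotient. An involution $g$ multiplies a unit section of $K_M$ by a function $u:M\to\s^1$, which equals $1$ at the isolated fixed points and $-1$ on the fixed surfaces. On the double cover
$$
N=\{(x,v)\in M\times\s^1\mid v^2=u(x)\},
$$
the lift $h(x,v)=(gx,-\bar v)$ therefore fixes only surfaces. This puts $(N,h)$ in the situation of part (1), and $N$ is fibered by tori. Two closed $1$-forms on $M$, chosen to be harmonic on these tori, then define the required fibration of $M$. The example to keep in mind is
$$
N=E\times E',\quad M=N/\big((z,w)\sim(z+\tfrac12,-w)\big),\quad h(z,w)=(-z,w),
$$
where $E=\C/(\Z+i\Z)$ and $E'$ is any elliptic curve. Here $N$ is fibered by $w$, while $M$ is fibered by $2z$.

Part (1) is also shortened. Applying the Bauer-Li bound to cyclic covers determines the fixed-point set at once for all $p$ and $b_1$. A count of intersection points then replaces the local analysis of tangencies in \cite[Lemma 5.2]{C2}.

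\vspace{1.5mm}

\noindent{\bf Remarks:} (1) The plan of part (1), namely to control the fixed-point set by the Lefschetz and $G$-signature theorems and then pull back a ruling of the quotient, is Chen's \cite{C2}. Lemma \ref{quotient} is a special case of the smoothing in \cite{C1} (see also \cite{MR}), which we prove directly. The use of the Bauer-Li bound on finite covers is a known device; see Friedl-Vidussi \cite{FV} and, for orbifolds, Jo-Park \cite{JP}.

(2) The double cover $N$ is suggested by a result of Atiyah and Bott \cite[Proposition 8.46]{AB}: the fixed components of an involution preserving a spin structure all have the same codimension modulo $4$. A different cover built from the canonical bundle, which keeps the Du Val points of the quotient, appears in \cite{C3}.

(3) No result of \cite{C2} is used below. The outside inputs are the facts (A)--(D) stated in Sections 2 and 3, together with standard tools. We do not reprove the tables of fixed-point data in \cite{C2} or its theorem on $(-2)$-spheres, since Theorem \ref{main} turns out not to need them.

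\vspace{1.5mm}

The paper is arranged as follows. Section 2 examines the fixed-point set, and Section 3 constructs a torus fibration from a ruling of the quotient. Section 4 contains the double cover and the descent from it. The theorems are proved in Section 5.

\section{The fixed-point set: a covering argument}

We start by recalling two facts.

\vspace{1.5mm}

\noindent{\bf (A)} (Bauer \cite{Bauer}, Li \cite{Li1}) {\it A symplectic Calabi-Yau $4$-manifold $M$ has $b_2^+\leq 3$. If $b_1>0$, then $\chi(M)=\Sign(M)=0$, and hence $b_1=b_2^++1\geq 2$.}

\vspace{1.5mm}

The identity $2\chi+3\Sign=c_1^2=0$ reads $4b_1+b_2^-=4+5b_2^+$. So (A) implies that the sum of the Betti numbers of any symplectic Calabi-Yau $4$-manifold is at most $24$.

Let $g$ be a symplectomorphism of prime order $p$ of such a manifold $M$. Then $M^g$ consists of $z$ isolated points, with weights $(a_j,b_j)$, and of disjoint symplectic surfaces $\Sigma_i$, with normal weights $c_i$. All weights are prime to $p$. The adjunction formula gives $\Sigma_i^2=-\chi(\Sigma_i)$, and we put $s=\sum_i\Sigma_i^2$. Let $L(g)$ be the Lefschetz number, and let $\Sign(g)$ be the trace of $g$ on $H^{2,+}$ minus its trace on $H^{2,-}$.

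\vspace{1.5mm}

\noindent{\bf (B)} (Lefschetz and $G$-signature theorems \cite{AS}) {\it For $0<k<p$, one has $L(g^k)=\chi(M^g)=z-s$ and}
$$
\Sign(g^k)=-\sum_j\cot\frac{\pi ka_j}{p}\cot\frac{\pi kb_j}{p}+\sum_i\Sigma_i^2\csc^2\frac{\pi kc_i}{p}.
$$

Since $H^*(M/g;\R)$ is the invariant part of $H^*(M;\R)$, we also have
\begin{equation}\label{average}
\chi(M/g)=\frac1p\sum_{k=0}^{p-1}L(g^k),\qquad \Sign(M/g)=\frac1p\sum_{k=0}^{p-1}\Sign(g^k).
\end{equation}

\begin{lemma}\label{tori}
Suppose $b_1(M/g)>0$ and $M^g\neq\emptyset$. Then $M^g$ is a disjoint union of tori, and $\chi(M/g)=\Sign(M/g)=0$.
\end{lemma}

\begin{proof}
Choose a $g$-invariant closed $1$-form representing a primitive class in $H^1(M;\Z)$. Integrating it from a fixed point of $g$ gives a map $\lambda:M\to\R/\Z$ with $\lambda\circ g=\lambda$. For each $n\geq1$,
$$
M_n=\{(x,t)\in M\times\R/\Z\mid \lambda(x)=nt\}
$$
is a connected $n$-fold cover of $M$, and so is symplectic Calabi-Yau. The fixed-point set of the lift $g_n(x,t)=(gx,t)$ is the full preimage of $M^g$, with the same weights. By (B),
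$$
L(g_n^k)=nL(g^k),\qquad \Sign(g_n^k)=n\Sign(g^k)\qquad(0<k<p).
$$
The left-hand sides are at most $24$ in absolute value for every $n$. Hence $L(g^k)=\Sign(g^k)=0$, and by (A) this holds for $k=0$ too. In particular $z=s$, and \eqref{average} gives $\chi(M/g)=\Sign(M/g)=0$.

Put $C=\sum_{k=1}^{p-1}\cot^2(\pi k/p)$, and sum the formula for $\Sign(g^k)$ over $0<k<p$. Each isolated point contributes at least $-C$, by the Cauchy-Schwarz inequality, and $\Sigma_i$ contributes $(C+p-1)\Sigma_i^2$. Therefore
$$
0\geq -Cz+(C+p-1)s=(p-1)z,
$$
so that $z=s=0$. Finally, no $\Sigma_i$ is a sphere, for it would lift to $n$ disjoint $(-2)$-spheres in $M_n$ and force $b_2(M_n)\geq n$ for all $n$. Thus the numbers $\Sigma_i^2=-\chi(\Sigma_i)$ are nonnegative with sum zero, and every $\Sigma_i$ is a torus.
\end{proof}

\begin{lemma}\label{invariant}
Suppose $b_1(M)>0$ and $g$ is an involution without isolated fixed points. Then $b_1(M/g)>0$.
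\end{lemma}

\begin{proof}
By (B), $L(g)=-s$ and $\Sign(g)=s$. Then (A) and \eqref{average} give
$$
0=\chi(M/g)+\Sign(M/g)=2\big(1-b_1(M/g)+b_2^+(M/g)\big),
$$
so $b_1(M/g)\geq1$.
\end{proof}

\section{Symplectic tori from a ruled quotient}

We need two standard facts about a symplectic $4$-manifold $(Y,\omega_Y)$.

\vspace{1.5mm}

\noindent{\bf (C)} (Liu \cite{Liu}, Ohta-Ono \cite{OO}) {\it If $c_1(K_Y)\cdot[\omega_Y]<0$, then $Y$ is a symplectic blow-up, at zero or more points, of $\C\P^2$ or of an $\s^2$-bundle with symplectic fibers over a surface.}

\vspace{1.5mm}

\noindent{\bf (D)} (Gromov, McDuff \cite{McD}; see also \cite[Section 9.4]{MS}) {\it If $Y$ is an $\s^2$-bundle over $T^2$ with symplectic fibers, then for every $\omega_Y$-compatible almost complex structure $J_Y$ there is a smooth $\s^2$-bundle $\pi:Y\to T^2$ with $J_Y$-holomorphic fibers.}

\vspace{1.5mm}

No genericity is required in (D). The fiber class generates $\pi_2(Y)$, so there is no bubbling, and embedded holomorphic spheres of square zero are automatically regular. Note also that every embedded $J_Y$-holomorphic sphere is a fiber of $\pi$. Indeed, it projects to $T^2$ with degree zero, so it has intersection number zero with the fiber through any of its points, and positivity of intersections applies.

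In this section $(M,\omega)$ is a symplectic Calabi-Yau $4$-manifold, $\Gamma$ is a finite abelian group of symplectomorphisms, and $g\in\Gamma$ has prime order $p$.

\begin{lemma}\label{quotient}
Suppose $\Sigma=M^g$ is a nonempty union of surfaces. Then $Y=M/g$ is a smooth manifold with a symplectic form $\omega_Y$, and there are $\Gamma$-invariant compatible almost complex structures $J$ on $M$ and $J_Y$ on $Y$ such that the quotient map $q:M\to Y$ is smooth and holomorphic. It maps $\Sigma$ diffeomorphically onto a $J_Y$-holomorphic curve $B$, and
\begin{equation}\label{canonical}
p\,c_1(K_Y)=-(p-1)[B].
\end{equation}
\end{lemma}

\begin{proof}
Give the symplectic normal bundle $\nu$ of $\Sigma$ a $\Gamma$-invariant compatible Hermitian structure and unitary connection. Let $r$ be the norm and $\theta$ the angular connection form, so that $d\theta$ is pulled back from $\Sigma$. The equivariant symplectic neighborhood theorem identifies a neighborhood of $\Sigma$ with $\{r<\epsilon\}\subset\nu$, with
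$$
\omega=\omega|_\Sigma+d(\tfrac12r^2\theta).
$$
Here $g$ acts on each fiber by a primitive $p$-th root of unity. So $q$ is locally the map $\nu\to\nu^{\otimes p}$, $v\mapsto v^{\otimes p}$, and this defines the smooth structure on $Y$.

Let $R$ and $\Theta$ be the norm and connection form of $\nu^{\otimes p}$, so that $q^*R=r^p$ and $q^*\Theta=p\theta$. Away from the zero section $B$, the form $\omega$ descends to
$$
\omega|_\Sigma+d(\phi(R)\Theta)=(\omega|_\Sigma+\phi\,d\Theta)+\phi'\,dR\wedge\Theta,\qquad \phi(R)=\frac{R^{2/p}}{2p}.
$$
Change $\phi$ on $\{R<(\epsilon/2)^p\}$ so that it equals $R^2$ near $0$, keeping $\phi'>0$ for $R>0$. The resulting closed form $\omega_Y$ is smooth across $B$. The horizontal and vertical planes are $\omega_Y$-orthogonal, and for small $\epsilon$ the form is positive on both, because $0\leq\phi\leq\epsilon^2/2p$. So $\omega_Y$ is symplectic.

Choose a $\Gamma$-invariant complex structure on $\Sigma$ compatible with $\omega|_\Sigma$. On $\nu$ and on $\nu^{\otimes p}$, use its lift on the horizontal planes and multiplication by $i$ on the fibers. These structures are compatible with $\omega$ and $\omega_Y$, and they make $q$ holomorphic. Extend the first from $\{r\leq\epsilon/2\}$ to a $\Gamma$-invariant compatible $J$ on $M$. It descends to the required $J_Y$.

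The complex determinant of $dq$ is a section of $K_M\otimes q^*K_Y^{-1}$ vanishing exactly along $\Sigma$, to order $p-1$. Since $K_M$ is trivial, $q^*c_1(K_Y)=-(p-1)[\Sigma]$. Pushing forward by $q$ gives \eqref{canonical}.
\end{proof}

\begin{proposition}\label{fibration}
Suppose $b_1(M/g)>0$ and $M^g\neq\emptyset$. Then there are a $\Gamma$-invariant compatible almost complex structure $J$ and a smooth fiber bundle $f:M\to T^2$ whose fibers are $J$-holomorphic tori. Moreover, $f\circ g=f$ and $\Gamma$ permutes the fibers.
\end{proposition}

\begin{proof}
By Lemma \ref{tori}, $\Sigma=M^g$ is a union of tori, so Lemma \ref{quotient} applies. By \eqref{canonical} we have $c_1(K_Y)\cdot[\omega_Y]<0$, so $Y$ is as in (C). A blow-up of $\C\P^2$ has $\chi>0$, and a $k$-fold blow-up of an $\s^2$-bundle over a surface of genus $\gamma$ has $\Sign=-k$ and $\chi=4-4\gamma+k$. Since $\chi(Y)=\Sign(Y)=0$ by Lemma \ref{tori}, $Y$ is an $\s^2$-bundle over $T^2$. Let $\pi:Y\to T^2$ be the ruling given by (D). Its fibers are the only embedded $J_Y$-holomorphic spheres, so $\Gamma$ permutes them.

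We claim that each component $B_i$ of $B$ is transverse to every fiber. Being a torus, $B_i$ is not a fiber, so its intersection number $d$ with the fibers is positive. Then $\pi|_{B_i}$ is a map of degree $d$ between $2$-tori, and its image on $\pi_1$ has index $d$. It therefore lifts to a $d$-sheeted cover of the base, and the lift has degree one, hence is onto. Thus $B_i$ meets every fiber in at least $d$ distinct points. Each point contributes at least $1$ to the intersection number $d$, and a tangency would contribute at least $2$. The claim follows.

Set $f=\pi\circ q$. It is a submersion off $\Sigma$, where $q$ is a local diffeomorphism, and along $\Sigma$ by the claim. So $f$ is a fiber bundle, and its fibers are $J$-holomorphic because $q$ is holomorphic. Each component of a fiber $q^{-1}(S)$ maps onto the sphere $S$, and a point of $S\cap B\neq\emptyset$ has only one preimage. Hence the fibers are connected. They have self-intersection zero and $K_M$ is trivial, so they are tori by the adjunction formula. The last assertions hold by construction.
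\end{proof}

\section{Involutions and a double cover}

The first lemma removes the isolated fixed points of an involution.

\begin{lemma}\label{cover}
Let $g$ be a symplectic involution of a symplectic Calabi-Yau $4$-manifold $M$. There is a double covering $\rho:N\to M$, possibly disconnected, and an involution $h$ of $N$ which covers $g$ and commutes with the deck transformation $\tau$, such that $N^h$ is the preimage of the $2$-dimensional part of $M^g$.
\end{lemma}

\begin{proof}
Fix a $g$-invariant compatible almost complex structure and a section $\Omega$ of $K_M$ of unit length. Then $g^*\Omega=u\Omega$ for a smooth function $u:M\to\s^1\subset\C$, and $g^2=1$ gives $u\circ g=\bar u$. At a fixed point $x$ we have $u(x)=\det_\C dg_x$, which is $1$ if $x$ is isolated and $-1$ if $x$ lies on a fixed surface. Define
$$
N=\{(x,v)\in M\times\s^1\mid v^2=u(x)\},\quad \tau(x,v)=(x,-v),\quad h(x,v)=(gx,-\bar v).
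$$
Since $(-\bar v)^2=\overline{u(x)}=u(gx)$, the map $h$ preserves $N$. It is an involution commuting with $\tau$. It fixes $(x,v)$ if and only if $gx=x$ and $v=\pm i$, that is, $gx=x$ and $u(x)=-1$.
\end{proof}

The second lemma carries us back from $N$ to $M$. The fibration it produces is not the image of the given one, but is transverse to it.

\begin{lemma}\label{descent}
Let $\rho:N\to M$ be a connected double cover of a symplectic $4$-manifold $(M,\omega)$, with deck transformation $\tau$, and let $J$ be a $\tau$-invariant almost complex structure compatible with $\rho^*\omega$. Let $f:N\to T^2$ be a fiber bundle whose fibers are $J$-holomorphic tori permuted by $\tau$. Suppose that
$$
(\rho|_F)^*:H^1(M;\R)\to H^1(F;\R)
$$
is an isomorphism for every fiber $F$. Then $M$ is a $T^2$-bundle over $T^2$ with homologically essential fibers, and is diffeomorphic to a hyperelliptic surface.
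\end{lemma}

\begin{proof}
Let $\alpha$ be a closed $1$-form on $M$. On each Riemann surface $(F,J)$ there is a unique function $\varphi_F$ with $\int_F\varphi_F\,\rho^*\omega=0$ such that $\rho^*\alpha|_F+d\varphi_F$ is harmonic. These functions form a smooth function $\varphi$ on $N$, because the fiberwise Laplacians are a smooth family of elliptic operators, invertible on functions of mean zero. By uniqueness $\varphi\circ\tau=\varphi$, so $\varphi$ descends to $M$. Hence every class in $H^1(M;\R)$ has a representative whose pullback to every fiber is harmonic.

Take such representatives $\alpha_1,\alpha_2$ of a basis of $H^1(M;\Z)\cong\Z^2$, and integrate them to a map $a:M\to\R^2/\Z^2$. Harmonic $1$-forms on $F\cong\C/\Lambda$ have constant coefficients. The pullbacks of $\alpha_1,\alpha_2$ to $F$ are independent in cohomology, so they are independent at every point. Thus $a\circ\rho$ restricts to a local diffeomorphism on each $F$. It follows that
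$$
\Phi=(f,a\circ\rho):N\to T^2\times(\R^2/\Z^2)
$$
is a local diffeomorphism, hence a finite covering.

In particular $a$ is a submersion, and so a fiber bundle. Its fibers are oriented, and they are connected because $a$ is onto on $\pi_1$. Each is doubly covered by some $\Phi^{-1}(T^2\times\{\mathrm{pt}\})$, which is a union of tori, so each is a torus. The fiber class is Poincar\'e dual to $[\alpha_1\wedge\alpha_2]$, which is nonzero because $\int_F\rho^*(\alpha_1\wedge\alpha_2)\neq0$.

For the last assertion, $\tau$ induces an orientation-preserving map $\bar\tau$ of the base of $f$ with $\bar\tau^2=1$, and $\Phi\circ\tau=(\bar\tau\times\mathrm{id})\circ\Phi$. Pull back by $\Phi$ a product complex structure whose first factor is $\bar\tau$-invariant. Then $N$ becomes a complex torus on which $\tau$ acts freely and holomorphically. The quotient $M$ has $b_1=2$, so it is a hyperelliptic surface.
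\end{proof}

\section{The proof of main theorems}

\noindent{\bf Proof of Theorem \ref{prime}:}

\vspace{1.5mm}

Part (1) is Proposition \ref{fibration} with $\Gamma=\langle g\rangle$.

For part (2), take $\rho:N\to M$, $h$ and $\tau$ from Lemma \ref{cover}. Then $N^h$ is nonempty and has no isolated points. If $N$ were disconnected, $h$ would preserve each sheet, since it has a fixed point. Then $g$ itself would have no isolated fixed points, and Lemma \ref{invariant} would contradict $b_1(M/g)=0$. So $N$ is a connected symplectic Calabi-Yau $4$-manifold with $b_1(N)\geq b_1(M)>0$, on which $h$ and $\tau$ act symplectically.

Lemma \ref{invariant} gives $b_1(N/h)>0$. Apply Proposition \ref{fibration} to $h$, with $\Gamma=\langle h,\tau\rangle$. We obtain a $\tau$-invariant $J$ and a bundle $f:N\to T^2$ with $f\circ h=f$, whose fibers are $J$-holomorphic tori permuted by $\tau$.

Let $F$ be any fiber. The kernel of $H^1(N;\R)\to H^1(F;\R)$ is $f^*H^1(T^2;\R)$, on which $h$ acts as $+1$. On the other hand, $g$ acts as $-1$ on $H^1(M;\R)$ because $b_1(M/g)=0$, so $h$ acts as $-1$ on $\rho^*H^1(M;\R)$. As $\rho^*$ is injective, $H^1(M;\R)\to H^1(F;\R)$ is injective. It is an isomorphism since $b_1(M)\geq2$ by (A). Lemma \ref{descent} completes the proof. \qed

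\vspace{2mm}

\noindent{\bf Proof of Theorem \ref{main}:}

\vspace{1.5mm}

We use two properties of $M_G$, both immediate from its construction. First, $b_1(M_G)=b_1(M/G)$, because the resolution only replaces cones on spherical space forms by neighborhoods of trees of spheres.

Second, if $G$ acts freely, or if $G=\Z_2$ has only isolated fixed points, then $M_G$ is neither rational nor ruled. Indeed, in these cases the exceptional set is a disjoint union, possibly empty, of symplectic $(-2)$-spheres. The complement of a neighborhood of it is finitely covered by part of $M$, so $c_1(K_{M_G})\in H^2(M_G;\Q)$ vanishes there and is a linear combination of these spheres. By adjunction it pairs to zero with each of them, so it is zero. But a rational or ruled symplectic $4$-manifold contains a symplectic sphere of nonnegative self-intersection, on which $c_1(K)$ is negative.

Suppose $M_G$ is irrational ruled. Then $G$ does not act freely, so some $g\in G$ of prime order has a fixed point. Moreover $b_1(M/g)\geq b_1(M/G)=b_1(M_G)>0$. Theorem \ref{prime}(1) applies, and symplectic fibers are homologically essential.

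Suppose $G=\Z_2$ and $M_G$ is rational. Then the generator $g$ fixes a surface, and $b_1(M/g)=b_1(M_G)=0$. Theorem \ref{prime}(2) applies. \qed

\end{document}
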